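\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}

\begin{document}

\title[The diameter bound for powers of edge ideals]
{A Short Proof of the Diameter Bound for Depths of Powers of Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subset R$ be the edge ideal of a graph with $p$ connected components,
and let $d$ be the largest diameter of a component. Fouli and Morey proved that
$\depth R/I^t\geq\left\lceil\frac{d-4t+5}{3}\right\rceil+p-1$ for
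$1\leq t\leq 3$. We give a short proof that works for all $t\geq 1$ at once and
uses no homological tool beyond the Depth Lemma. The same argument shows that
$\depth R/I^t\geq p-t+1$, and that both bounds hold for Stanley depth.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a graded ideal in a polynomial ring $R$ over a field. By a theorem of
Brodmann \cite{Bro}, $\depth R/I^t$ is constant for large $t$. For the edge
ideal of a graph $G$, Trung \cite{Tr} identified this constant as the number of
bipartite components of $G$. The depths of the earlier powers can be much
larger, and one would like to estimate them by invariants that are easy to read
from the graph.

Morey \cite{Mor} found such an estimate for forests in terms of the diameter.
For an arbitrary graph with $p$ components, whose largest diameter is $d$, Fouli
and Morey \cite{FM} proved that
\begin{equation}\label{bound}
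\depth R/I^t\geq\left\lceil\frac{d-4t+5}{3}\right\rceil+p-1
\end{equation}
for $t\leq 3$, and asked whether this holds for every $t$. They treat the three
powers in turn. The third power rests on the first two and on a chain of
estimates for the colon ideals of $I^3$ by products of up to four variables.

Since then, Seyed Fakhari \cite{SF} has bounded the depth of the second power
using packings of stars, and Hien and Vu \cite[Theorem~2.5]{HV} have shown for
connected graphs and all $t\geq2$ that $\depth R/I^t=0$ forces $d\leq 4t-5$.
Wang and Lu \cite[Theorem~1.1]{WL} recently expressed $\depth R/I^t$ exactly in
terms of first powers of edge ideals of induced subgraphs. One can deduce
\eqref{bound} for all $t$ from their formula, see Remark~\ref{WangLu}. The proof
of that formula, however, passes through Takayama's description of local
cohomology, Alexander duality, the homology of secant complexes, and Frank's
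theorem on joins and ear decompositions. Our contribution is a direct and
elementary proof of \eqref{bound}. It involves no induction on $t$ and no
matching theory, and it depends on none of the results just mentioned.

Section~\ref{background} fixes notation. In Section~\ref{first} we prove that
disjoint stars bound the depth of a monomial ideal whose generators are well
behaved on them (Lemma~\ref{stars}). This criterion is due to Fouli, H\`a and
Morey \cite{FHM}, and it settles the case $t=1$. In Section~\ref{higher} we
filter $R/I^t$ by cyclic modules $R/J_u$, one for each product $u$ of fewer than
$t$ edges, and apply the same criterion to each $J_u$. A degree count shows that
the edges of $u$ spoil, on average, at most four of the $d+1$ distances from a
fixed vertex. Placing a star at every third remaining distance gives
\eqref{bound}; this is Theorem~\ref{main}. We end with examples of equality and
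with the corresponding statement for Stanley depth.

Two further ideas are borrowed. Sorting the vertices by their distance from a
fixed vertex comes from \cite{FM}. Adjoining products of edges one at a time and
studying the successive colon ideals is the method of Banerjee \cite{Ban} for
regularity. We order the products differently, and we need neither his ordering
theorem nor his description of the colon ideals by even-connections.

\section{Background}\label{background}

Throughout, $G$ is a finite simple graph on a nonempty vertex set $V$, and
$R=k[V]$ is the polynomial ring over a field $k$ whose variables are the
vertices. An edge $\{x,y\}$ is identified with the monomial $xy$, and $I$ is the
ideal generated by the edges. The connected components of $G$ are
$G_1,\ldots,G_p$, with diameters $d=d_1\geq\cdots\geq d_p$. An isolated vertex
counts as a component of diameter zero; leaving such vertices uncounted, as in
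\cite{FM}, only weakens \eqref{bound}.

\begin{definition}
Let $N(x)$ be the set of neighbors of a vertex $x$, and let
$N[x]=N(x)\cup\{x\}$.
\begin{enumerate}[(a)]
\item A set $P\subseteq V$ is a \emph{packing} if the sets $N[v]$, $v\in P$, are
pairwise disjoint.
\item For a monomial $f$, let $\deg_x f$ be the exponent of $x$ in $f$, and put
\[
n_x(f)=\sum_{z\in N(x)}\deg_z f .
\]
\end{enumerate}
\end{definition}

\begin{notation}
In each component $G_c$ choose two vertices at distance $d_c$ and call one of
them the root. The \emph{level} $\lambda(x)$ of a vertex $x$ is its distance
from the root of its component. Each of the levels $0,\ldots,d_c$ occurs in
$G_c$, and the levels of adjacent vertices differ by at most one.
\end{notation}

\begin{lemma}\label{third}
For every $F\subseteq\{0,\ldots,d_c\}$, the component $G_c$ contains a packing
of $\lceil |F|/3\rceil$ vertices whose levels lie in $F$.
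\end{lemma}

\begin{proof}
Choose one vertex at each of the first, fourth, seventh, \dots\ levels in $F$.
These levels differ by at least three, so the chosen vertices form a packing.
\end{proof}

Generators of monomial ideals are always taken to be monomials. Recall that if
$f$ is a monomial, then $(J:f)$ is generated by the monomials $g/\gcd(g,f)$,
where $g$ runs over the generators of $J$. We give the zero module infinite
depth. The next lemma contains everything that the proof of \eqref{bound} uses
about depth.

\begin{lemma}\label{depthfacts}
Let $J\subseteq R$ be a monomial ideal.
\begin{enumerate}[{\rm (a)}]
\item For every monomial $f$,
\[
\depth R/J\geq\min\{\depth R/(J:f),\ \depth R/(J,f)\}.
\]
\item If a variable $x$ divides no minimal generator of $J$, then
\[
\depth R/J\geq \depth R/(J,x)+1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Depth Lemma \cite[Proposition~1.2.9]{BH} for the exact sequence
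$0\to R/(J:f)\to R/J\to R/(J,f)\to 0$. Part (b) holds because $x$ is a
nonzerodivisor on $R/J$.
\end{proof}

\section{The first power}\label{first}

The following criterion is a case of \cite[Theorem~3.11]{FHM}, where it is
obtained from initially regular sequences. We include a direct proof.

\begin{lemma}\label{stars}
Let $P$ be a packing and let $J\subseteq R$ be a monomial ideal. Suppose that
for every $v\in P$ and every minimal generator $g$ of $J$:
\begin{enumerate}[{\rm (i)}]
\item if $v$ divides $g$, then some $y\in N(v)$ divides $g$;
\item $\deg_y g\leq 1$ for all $y\in N(v)$.
\end{enumerate}
Then $\depth R/J\geq |P|$.
\end{lemma}

\begin{proof}
We use induction on the number of variables outside $J$. Note that it suffices
to check (i) and (ii) on any set of generators. We may assume that $J\neq R$ and
$P\neq\emptyset$. Fix $v\in P$ and put $P'=P\setminus\{v\}$.

If $N(v)\subseteq J$, then by (i) no minimal generator of $J$ is divisible by
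$v$. In particular $v\notin J$. The ideal $(J,v)$ satisfies the hypotheses for
$P'$, so $\depth R/J\geq |P'|+1$ by induction and Lemma~\ref{depthfacts}(b).

Otherwise choose $y\in N(v)$ with $y\notin J$. Since $y\notin P$, the ideal
$(J,y)$ satisfies the hypotheses for $P$, so $\depth R/(J,y)\geq|P|$. By (ii),
generators of $(J:y)$ are obtained by erasing $y$ from the minimal generators of
$J$. As $y\notin N[v']$ for $v'\in P'$, the ideal $((J:y),y)$ satisfies the
hypotheses for $P'$. Hence $\depth R/(J:y)\geq|P'|+1$ by induction and
Lemma~\ref{depthfacts}(b). Now apply Lemma~\ref{depthfacts}(a) with $f=y$.
\end{proof}

The ideal $I$ satisfies (i) and (ii) for every packing. Taking all levels in
Lemma~\ref{third} therefore recovers the bound of \cite{FM} for the first power.

\begin{corollary}
We have $\depth R/I\geq\sum_{c=1}^p\left\lceil\frac{d_c+1}{3}\right\rceil$.
\end{corollary}

\section{Depths of higher powers}\label{higher}

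Fix $t\geq 1$. We first replace $I^t$ by ideals to which Lemma~\ref{stars}
applies.

\begin{notation}
The \emph{weight} of a monomial $f$ is $\sum_{x\in V}\lambda(x)\deg_x f$.
Consider the distinct monomials that are products of at most $t$ edges, where
edges may be repeated and the empty product is $1$. List them from highest
degree to lowest, and within each degree from lowest weight to highest, breaking
ties arbitrarily. For $u$ in the list, let $L_u$ be the ideal generated by the
monomials that precede $u$, and put $J_u=(L_u:u)$.
\end{notation}

The list begins with the generators of $I^t$ and ends with $1$. Adjoining the
remaining monomials to $I^t$ one at a time thus leads to $R$, and
Lemma~\ref{depthfacts}(a), applied at each step, gives
\begin{equation}\label{filter}
\depth R/I^t\geq\min\{\depth R/J_u \mid
u \text{ is a product of at most $t-1$ edges}\}.
\end{equation}
We need only two facts about $J_u$.

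\begin{lemma}\label{colon}
Let $u=e_1\cdots e_s$ be a product of $s\leq t-1$ edges.
\begin{enumerate}[{\rm (a)}]
\item If $g$ is a minimal generator of $J_u$ that is not an edge, then
$\deg_x g\leq n_x(u)$ for every vertex $x$.
\item If some $e_i$ equals $xx'$, and $y\in N(x)$ satisfies
$\lambda(y)<\lambda(x')$, then $y\in J_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For every edge $e$ the monomial $eu$ precedes $u$. Hence $I\subseteq J_u$,
and so no edge divides $g$. Write $g=w/\gcd(w,u)$ with $w$ a product of edges.
We may assume that $x$ divides $g$. Then no $z\in N(x)$ divides $g$, that is,
$\deg_z w\leq\deg_z u$ for all $z\in N(x)$. Every edge containing $x$ also
contains a neighbor of $x$, so
\[
\deg_x g\leq\deg_x w\leq n_x(w)\leq n_x(u).
\]

(b) Replacing the factor $xx'$ of $u$ by $xy$ gives a product of $s$ edges of
smaller weight. This product precedes $u$ and divides $uy$.
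\end{proof}

\begin{theorem}\label{main}
Let $I\subset R$ be the edge ideal of a graph with $p$ connected components,
whose largest diameter is $d$. Then for every $t\geq1$,
\[
\depth R/I^t\geq\left\lceil\frac{d-4t+5}{3}\right\rceil+p-1 .
\]
\end{theorem}

\begin{proof}
By \eqref{filter} it suffices to prove this bound for $\depth R/J_u$, where
$u=e_1\cdots e_s$ is a product of $s\leq t-1$ edges. Let $s_c$ be the number of
factors $e_1,\ldots,e_s$ that lie in $G_c$, counted with repetition.

Fix a component $G_c$. For $i\in\mathbb Z$, let $m_i$ be the number of factors
$xx'$ in $G_c$ with $\min\{\lambda(x),\lambda(x')\}=i$, so that
$\sum_i m_i=s_c$. Call a level $j\in\{0,\ldots,d_c\}$ \emph{good} if
\[
m_{j-2}=m_{j-1}=m_j=m_{j+1}=0\qquad\text{and}\qquad m_{j-3}\leq 1 .
\]
An index $i$ rules out no level if $m_i=0$, at most four levels if $m_i=1$, and
at most five if $m_i\geq 2$. In each case this is at most $4m_i$, so at least
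$d_c+1-4s_c$ levels are good.

We claim that $J_u$ satisfies conditions (i) and (ii) of Lemma~\ref{stars} at
every vertex $v\in G_c$ whose level $j$ is good. Call a factor in $G_c$
\emph{high} if both its endpoints have level at least $j+2$. Since $j$ is good,
all endpoints of the other factors in $G_c$ have level at most $j-3$, except
possibly for one endpoint of one factor, which has level $j-2$.

The neighbors of $v$ have levels between $j-1$ and $j+1$, so $n_v(u)=0$. By
Lemma~\ref{colon}(a), every minimal generator of $J_u$ divisible by $v$ is an
edge, which gives (i). Now let $y\in N(v)$. If $y$ is adjacent to an endpoint of
a high factor, then $y\in J_u$ by Lemma~\ref{colon}(b). If not, then
$n_y(u)\leq1$, because all neighbors of $y$ have level at least $j-2$, and
Lemma~\ref{colon}(a) applies. In either case $y^2$ divides no minimal generator
of $J_u$. This gives (ii) and proves the claim.

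By Lemma~\ref{third}, each $G_c$ contains a packing $P_c$ of vertices at good
levels with $|P_c|\geq(d_c+1-4s_c)/3$. In particular $P_c\neq\emptyset$ when
$s_c=0$, so $|P_c|\geq 1-s_c$ in all cases. Lemma~\ref{stars}, applied to the
packing $P_1\cup\cdots\cup P_p$, yields
\[
\depth R/J_u\geq\frac{d+1-4s_1}{3}+\sum_{c=2}^p(1-s_c)
\geq\frac{d+1-4s}{3}+p-1 .
\]
Since $s\leq t-1$, the theorem follows on rounding up.
\end{proof}

The same proof improves by one the estimate $\depth R/I^t\geq p-t$ of \cite{FM}.

\begin{corollary}\label{components}
For every $t\geq 1$ we have $\depth R/I^t\geq p-t+1$.
\end{corollary}

\begin{proof}
In the last step above, use $|P_c|\geq1-s_c$ for $c=1$ as well.
\end{proof}

Theorem~\ref{main} is sharp for every $t$. For $d=4t-5$ and $p=1$, the graphs in
the next example are the chains of triangles proposed in \cite{FM}; see also
\cite{HV}.

\begin{example}
Let $t,p\geq 1$ and $d\geq\max\{1,4t-5\}$. Start with a path $v_0,\ldots,v_d$.
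For $0\leq i\leq t-2$, form a triangle by joining a new vertex to $v_{4i+1}$ and
$v_{4i+2}$. Finally add $p-1$ components that are single edges. The largest
diameter of a component is $d$.

Deleting the triangles and their neighbors leaves a path on $d-4t+5$ vertices,
possibly empty, and $p-1$ edges. This graph has a maximal independent set $A$ of
size $\left\lceil\frac{d-4t+5}{3}\right\rceil+p-1$. Let $f$ be the product of
the vertices of $A$ and of the triangles. These vertices induce $t-1$ disjoint
triangles together with the isolated vertices $A$, so $fh\notin I^t$ for every
monomial $h\in k[A]$. On the other hand, every vertex $x\notin A$ has a neighbor
$x'$ dividing $f$, and $f/x'\in I^{t-1}$, so $xf\in I^t$. Thus
$(I^t:f)=(V\setminus A)$ is an associated prime of $R/I^t$. It follows that
$\depth R/I^t\leq|A|$, and equality holds in Theorem~\ref{main}.
\end{example}

\begin{remark}\label{WangLu}
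For comparison, we indicate how Theorem~\ref{main} follows from
\cite[Theorem~1.1]{WL}. That theorem gives a set $U\subseteq V$ such that the
induced graph $G[U]$ has no isolated vertices, $\mu(G[U])\leq t-1$, and
$\depth R/I^t\geq\depth k[V(H)]/I(H)$, where $H$ is obtained from $G$ by
deleting $U$ and its neighbors. Here $\mu$ is the largest size of a minimum
$T$-join, and it is additive over components. A shortest path is a minimum
$T$-join, so a component $Q$ of $G[U]$ has diameter at most $\mu(Q)$. Hence $Q$
and its neighbors meet at most $\mu(Q)+3\leq4\mu(Q)$ levels. Lemmas~\ref{third}
and~\ref{stars}, applied to the remaining levels and to $I(H)$, then give the
bound. In the proof above, \eqref{filter} and Lemma~\ref{colon} take the place
of the exact formula.
\end{remark}

We finish with Stanley depth. For a monomial ideal $J$, a \emph{Stanley
decomposition} of $R/J$ is a decomposition
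$R/J=\bigoplus_{i=1}^r f_i\,k[Z_i]$ of vector spaces, where each $f_i$ is a
monomial, $Z_i\subseteq V$, and $f_i\,k[Z_i]$ is free over $k[Z_i]$. The largest
possible value of $\min_i|Z_i|$ is $\sdepth R/J$, and we set
$\sdepth 0=\infty$. For $t\leq 3$, the first of the following two bounds is due
to Fouli and Morey \cite{FM}.

\begin{theorem}
In the setting of Theorem~\ref{main}, for every $t\geq1$,
\[
\sdepth R/I^t\geq
\max\left\{\left\lceil\frac{d-4t+5}{3}\right\rceil+p-1,\ p-t+1\right\}.
\]
\end{theorem}

\begin{proof}
The proofs of Theorem~\ref{main} and Corollary~\ref{components} use only that
depth is a nonnegative integer or $\infty$ and satisfies
Lemma~\ref{depthfacts}. Stanley depth also satisfies that lemma. For (a), the
monomials outside $J$ are those outside $(J,f)$ together with $f$ times those
outside $(J:f)$, so Stanley decompositions of the two quotients combine to give
one of $R/J$. For (b), adjoin $x$ to every set $Z_i$ in a Stanley decomposition
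of $R/(J,x)$.
\end{proof}

\end{document}
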